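\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bm}{\bar m}
\newcommand{\ba}{\bar a}

\begin{document}

\title[Steady states of the Kawasaki process with Kac interaction]{Boundary driven Kawasaki process with long range interaction: steady states up to the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an exclusion process on an interval, with a Kac interaction at inverse temperature $\beta$ and with particle reservoirs at the endpoints. Uniqueness of the stationary density profile and the hydrostatic limit were known for small $\beta$. For monotone kernels we prove uniqueness for all reservoir densities and all $\beta\le\beta_c=4$, and this constant is optimal. We prove the hydrostatic limit, with exponential bounds, for every $\beta<\beta_c$ if the interval is long compared with the range of the interaction, and for $\beta\le\frac23\beta_c$ on every interval if the kernel is monotone. For equal reservoir densities we find the exact threshold. Finally, for some kernels and values of $\beta$ arbitrarily close to $\beta_c$, the stationary empirical density has no deterministic limit.
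\end{abstract}

\maketitle

\section{Introduction}

A lattice gas which exchanges particles with two reservoirs relaxes to a stationary state that is, as a rule, neither reversible nor explicit. The first question about this state is whether the empirical density obeys a law of large numbers, called the hydrostatic limit. For gradient models with short range interaction the answer is positive \cite{ELS,FLM}. The proof in \cite{FLM} shows, by a comparison principle, that the hydrodynamic equation has a globally attracting stationary solution. With a long range interaction there is no such principle, and phases may separate at low temperature.

We study the model of Mourragui and Orlandi \cite{MO}. Particles hop on $\{-N,\dots,N\}$ with exclusion, and attract each other through a Kac kernel $J$ reflected at the boundary. Reservoirs of densities $\rho_\pm$ act at $\pm N$. On the diffusive scale the density solves
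\begin{equation}\label{hyd}
\partial_t\rho=\big(\rho'-\beta\rho(1-\rho)(\mc J\rho)'\big)' \quad\text{in }(-1,1),\qquad \rho_t(\pm1)=\rho_\pm ,
\end{equation}
where $\mc J$ is the reflected convolution with $J$. The periodic version of \eqref{hyd} was derived in \cite{GL}. The mean field free energy $\rho\log\rho+(1-\rho)\log(1-\rho)-\beta\rho^2/2$ is convex exactly when $\beta\le4$, so the equilibrium critical point is $\beta_c=4$.\footnote{In this normalization, the number $1/4$ quoted in \cite{MO} is the critical temperature $1/\beta_c$.}

In \cite{MO} the hydrodynamic limit and the dynamical large deviations are established for all $\beta$. Uniqueness of the stationary solution and the hydrostatic limit are obtained for $\beta<\beta_0$, and uniqueness for larger $\beta$ is left open. The number $\beta_0$ produced by that proof is at most $\frac{\pi^2}{12}\|J'\|_\infty^{-2}<1$, and it tends to zero when the interval becomes long compared with the range of $J$. The extension to higher dimensions in \cite{M} also requires small $\beta$, and we know of no later improvement. At low temperature, particular stationary solutions of this and closely related equations are constructed in \cite{DPT,B1,B2}, and the simulations in \cite{CDP} show several apparently stationary states.

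We prove the following. If $J$ is monotone, the stationary solution is unique in the whole range $\beta\le\beta_c$, whatever the reservoirs. The hydrostatic limit holds for all reservoirs if $\beta\le2$, or if $\beta\le8/3$ and $J$ is monotone. It holds for every $\beta<\beta_c$ on long intervals; more precisely, its threshold converges to $\beta_c$ as the length diverges. For equal reservoirs it holds up to a spectral threshold $\beta_*>\beta_c$, which cannot be improved. Just above $\beta_*$ the law of large numbers can fail altogether.

One would like to have the hydrostatic limit for all $\beta\le\beta_c$, all kernels and all reservoirs, and we do not reach this. What remains open is the range $8/3<\beta\le4$ (or $2<\beta\le4$ if $J$ is not monotone), when the reservoirs are far apart and the interval is not long in terms of $4-\beta$. For monotone $J$ the stationary solution is unique there too, but we have not excluded recurrent time dependent solutions of \eqref{hyd}.

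For uniqueness we write the stationary equation in terms of the chemical potential, as in \cite{DPT}. The main observation is that the difference of two solutions then satisfies an equation governed by the generator of a killed jump process. The jumps caused by the varying mobility are exactly compensated by the convexity of the entropy, and a maximum principle applies. For the evolution we use two classical tools: the relative entropy (see \cite{BLMV} for local boundary driven equations) and the $H^{-1}$ norm \cite{Br}. The passage from attractors to stationary measures follows \cite{FLM,MO}. The exclusion of an unstable profile by comparing escape and return probabilities is an idea of Freidlin and Wentzell \cite{FW}, used for a reaction-diffusion model in \cite{FLT}.

Section 2 defines the model and states the results. Section 3 contains the basic estimates. Stationary profiles are studied in Section 4, the hydrostatic limit in Section 5, and its failure in Section 6. The Appendix deals with the regularity of the flow.

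\section{Notation and Results}

Let $\Lambda=(-1,1)$. We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Lambda)$, and $\|\cdot\|_p$ for the norm of $L^p(\Lambda)$. A prime denotes the space derivative.

\subsection{The interaction}
A \emph{kernel} is a smooth even function $J\ge0$ on $\R$, vanishing outside $[-1,1]$, with $\int J=1$. It is \emph{monotone} if it is nonincreasing on $[0,\infty)$. Set
\[
J^\pm(u,w)=J(u-w)\pm J(2-u-w)\pm J(2+u+w),\qquad u,w\in\bar\Lambda .
\]
Thus $J^+$ is the Neumann kernel of \cite{MO}. Let $\mc J$ and $K$ be the integral operators on $\Lambda$ with kernels $J^+$ and $J^-$. With $\hat J(\xi)=\int J(z)\cos(\xi z)dz$, define
\begin{gather*}
d_J=\int|z|J(z)dz,\qquad \lambda=\sup_{k\ge1}|\hat J(k\pi/2)|,\qquad \lambda_e=\sup_{j\ge1}\hat J(j\pi),\\
\lambda_*=\sup\big\{\<f',Kf'\>:\ f\in H^1_0(\Lambda),\ \|f'\|=1\big\},\qquad \beta_*=4/\lambda_* .
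\end{gather*}
By Lemma \ref{ops} below, $0\le\lambda_e\le\lambda_*\le\lambda<1$, so $\beta_*\in(4,\infty]$. For $L\ge1$ let $J_L(z)=LJ(Lz)$. Up to a change of scale, $J_L$ on $\Lambda$ is the same as $J$ on $(-L,L)$.

\subsection{The dynamics}
Fix $\beta\ge0$ and $0<\rho_-\le\rho_+<1$. The energy of $\eta\in\{0,1\}^{\{-N,\dots,N\}}$ is
\[
H_N(\eta)=-\frac1{2N}\sum_{x,y}J^+(x/N,y/N)\,\eta(x)\eta(y).
\]
Let $\eta^{x,x+1}$ be obtained from $\eta$ by exchanging the values at $x$ and $x+1$, and $\sigma^x\eta$ by flipping the value at $x$. Put $c_\pm(\zeta)=\rho_\pm(1-\zeta)+(1-\rho_\pm)\zeta$ and
\begin{align*}
\mc L_Nf(\eta)={}&\sum_{x=-N}^{N-1}e^{-\frac\beta2[H_N(\eta^{x,x+1})-H_N(\eta)]}\big[f(\eta^{x,x+1})-f(\eta)\big]\\
&+\sum_\pm c_\pm(\eta(\pm N))\big[f(\sigma^{\pm N}\eta)-f(\eta)\big].
\end{align*}
Each bond is counted once, which is the normalization leading to \eqref{hyd}. We denote by $\Pb_\eta$ the law of the process with generator $N^2\mc L_N$ started at $\eta$, and by $\mu_N$ its unique invariant measure.

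Let $\mc M$ be the set of measurable $\rho:\Lambda\to[0,1]$, with the weak topology. It is convex, compact and metrizable. The empirical density $\pi^N(\eta)\in\mc M$ equals $\eta(x)$ on the interval of length $1/N$ centered at $x/N$, for $|x|<N$, and vanishes elsewhere. We write $\pi^N_t=\pi^N(\eta_t)$, and $\mc P_N$ for the law of $\pi^N$ under $\mu_N$.

\subsection{The macroscopic evolution}\label{known}
Let $\chi(\rho)=\rho(1-\rho)$. For $\gamma\in\mc M$, $\rho\in D([0,T],\mc M)$ and $G\in C^{1,2}([0,T]\times\bar\Lambda)$ vanishing at $u=\pm1$, set
\begin{align*}
\ell_G(\rho|\gamma)={}&\<\rho_T,G_T\>-\<\gamma,G_0\>-\int_0^T\<\rho_t,\partial_tG_t+G_t''\>dt\\
&+\int_0^T\Big\{\rho_+G_t'(1)-\rho_-G_t'(-1)-\beta\<\chi(\rho_t)(\mc J\rho_t)',G_t'\>\Big\}dt .
\end{align*}
A weak solution of \eqref{hyd} with datum $\gamma$ is a path in $L^2(0,T;H^1(\Lambda))$ for which all the $\ell_G$ vanish. Let
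\[
I_T(\rho|\gamma)=\sup_G\Big\{\ell_G(\rho|\gamma)-\int_0^T\<\chi(\rho_t),(G_t')^2\>dt\Big\}
\]
if the energy $\int_0^T\!\int_\Lambda(\rho')^2/\chi(\rho)$ is finite, and $I_T(\rho|\gamma)=\infty$ otherwise. We use two results of \cite{MO}, valid for all $\beta$ (Theorems 2.4 and 6.1 and Lemma 5.6 of the arXiv version).
\begin{itemize}
\item[(A)] For each $\gamma\in\mc M$ there is a unique weak solution. We denote it by $S_t\gamma$.
\item[(B)] If $\pi^N(\eta^N)\to\gamma$, the law of $(\pi^N_t)_{t\le T}$ under $\Pb_{\eta^N}$ satisfies a large deviation principle on $D([0,T],\mc M)$ with speed $N$ and rate $I_T(\cdot|\gamma)$. The rate has compact level sets, and it vanishes exactly at the path $(S_t\gamma)_{t\le T}$.
\end{itemize}
A \emph{stationary profile} is a $\bar\rho\in\mc M$ with $S_t\bar\rho=\bar\rho$ for all $t$, that is, a time independent weak solution.

\subsection{Results}

\begin{theorem}\label{uniq}
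Let $J$ be monotone.
\begin{itemize}
\item[(a)] For all $\beta\le4$ and all $\rho_\pm$ there is exactly one stationary profile. It is constant if $\rho_-=\rho_+$ and strictly increasing otherwise.
\item[(b)] If $\beta\hat J(\pi)>4$ and $\rho_\pm=1/2$, there are at least three stationary profiles.
\end{itemize}
\end{theorem}

Since $\hat J_L(\pi)\to1$, part (a) fails for every $\beta>4$ on long enough intervals.

\begin{theorem}\label{hydro}
There is a universal constant $c_0>0$ with the following property. Let $J$ be a kernel and assume one of these conditions:
\begin{itemize}
\item[(i)] $\beta<4$ and $d_J\le c_0(4-\beta)^{16}$;
\item[(ii)] $\beta\le2$, or $\beta\le8/3$ and $J$ is monotone;
\item[(iii)] $\beta\lambda<4$ and $\rho_+-\rho_-\le\frac12(1-\beta\lambda/4)^{3/2}$;
\item[(iv)] $\beta\le\beta_*$ and $\rho_-=\rho_+$.
\end{itemize}
Then there is exactly one stationary profile $\bar\rho$, and
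\begin{equation}\label{attr}
\lim_{t\to\infty}\ \sup_{\gamma\in\mc M}\|S_t\gamma-\bar\rho\|=0,
\end{equation}
exponentially fast in cases {\rm(i)--(iii)}. Moreover, for all $G\in C(\bar\Lambda)$ and $\delta>0$,
\begin{equation}\label{conc}
\limsup_{N\to\infty}\frac1N\log\mu_N\big[\,|\<\pi^N,G\>-\<\bar\rho,G\>|\ge\delta\,\big]<0 .
\end{equation}
\end{theorem}

We have not tried to optimize the exponent in (i). The threshold in (iv) is exact, as the next result shows.

\begin{theorem}\label{fail}
Let $\rho_\pm=1/2$ and let $J$ be a kernel with $\beta_*<\infty$. There is $\beta^*>\beta_*$ such that, for $\beta_*<\beta<\beta^*$,
\begin{itemize}
\item[(a)] no limit point of $(\mc P_N)$ gives positive mass to the stationary profile $1/2$;
\item[(b)] if $\lambda_e<\lambda_*$, no limit point of $(\mc P_N)$ is a Dirac mass.
\end{itemize}
There are monotone kernels with $\lambda_e<\lambda_*$ and with $\beta_*$ arbitrarily close to $4$.
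\end{theorem}

Let $\beta_h(J)$ be the supremum of the $\beta'$ such that, for all $\beta<\beta'$ and all $\rho_\pm$, the stationary profile is unique and $\mc P_N$ converges to the Dirac mass on it.

\begin{corollary}
There is a universal constant $C$ such that, for every kernel $J$ and every $L\ge3$,
\[
4-CL^{-1/16}\le\beta_h(J_L)\le4+CL^{-2}.
\]
\end{corollary}

\begin{proof}
The lower bound follows from Theorem \ref{hydro}(i), since $d_{J_L}\le1/L$. By Theorem \ref{fail}(a), $\beta_h(J_L)\le\beta_*(J_L)\le4/\hat J_L(\pi)\le4/\cos(\pi/L)$.
\end{proof}

\section{Basic estimates}

We often use that, for $f\in H^1_0(\Lambda)$,
\begin{equation}\label{poin}
2\|f\|^2\le\|f'\|^2,\qquad 2\|f\|_\infty^2\le\|f'\|^2,\qquad \|f\|_\infty^2\le\|f\|\,\|f'\|.
\end{equation}
The norm $\|f\|_{1,1}=\|f\|_\infty+\|f'\|_1$ satisfies $\|fg\|_{1,1}\le\|f\|_{1,1}\|g\|_{1,1}$.

\begin{lemma}\label{ops}
The operator $\mc J$ is positive and $\mc J1=1$. The operator $K$ is symmetric and compact on $L^2$, has norm $\lambda<1$, and commutes with $u\mapsto-u$. Its eigenvalues on odd functions are the numbers $\hat J(j\pi)$, $j\ge1$. Moreover $\|Kf\|_\infty\le\|f\|_\infty$, and for $f\in H^1(\Lambda)$,
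\begin{equation}\label{kprop}
(\mc Jf)'=Kf',\qquad \|Kf'\|_\infty\le C_J\|f\|,\qquad \|f-Kf\|^2\le8d_J\|f\|_{1,1}^2 .
\end{equation}
If $J$ is monotone, then $J^-\ge0$.
\end{lemma}

\begin{proof}
Extend $f$ to a $4$-periodic function by even, respectively odd, reflections at $\pm1$. Then $\mc Jf$, respectively $Kf$, is the convolution of the extension with $J$. Hence $K$ is diagonal in the orthonormal basis $e_k(u)=\sin(k\pi(u+1)/2)$, $k\ge1$, with eigenvalues $\hat J(k\pi/2)$, and the $e_{2j}$ span the odd functions. The derivative of the even extension of $f$ is the odd extension of $f'$. This gives all the assertions except the last two.

The odd extension of $f$ has variation at most $4\|f\|_{1,1}$ per period. Thus $\|f-Kf\|_1\le4d_J\|f\|_{1,1}$, while $\|f-Kf\|_\infty\le2\|f\|_\infty$. This proves the last bound in \eqref{kprop}. Finally, $J^-(u,w)=J(u-w)-J(2-|u+w|)$ and $|u-w|\le2-|u+w|$, so $J^-\ge0$ for monotone $J$.
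\end{proof}

From now on we describe a profile by its magnetization $m=2\rho-1$, and keep the symbols $\mc M$ and $S_t$. With $b=\beta/4$, $m_\pm=2\rho_\pm-1$ and $a=1-m^2$, equation \eqref{hyd} becomes
\begin{equation}\label{meq}
\partial_tm=W',\qquad W=m'-b\,a\,Km',\qquad m_t(\pm1)=m_\pm .
\end{equation}
The following facts are proved in the Appendix.

\begin{lemma}\label{reg}
Every solution belongs to $C([0,T];L^2)$ and has $\partial_tm\in L^2(0,T;H^{-1})$. It is continuous on $(0,T]\times\bar\Lambda$, and $|m|<1$ there. For $t>0$ the map $S_t$ is continuous from $\mc M$ to $L^2$. There is at least one stationary profile.
\end{lemma}

A stationary profile $\bm$ therefore satisfies $\ba=1-\bm^2>0$ on $\bar\Lambda$ and, for a constant $c$,
\begin{equation}\label{stat}
\bm'-b\,\ba\,K\bm'=c .
\end{equation}
In particular it is smooth. Suppose that $\theta=b\lambda<1$. Then
\begin{equation}\label{slope}
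\bm'=cP,\qquad P=\sum_{n\ge0}(b\,\ba K)^n1,\qquad \|\bm'\|^2\le\frac{2(\rho_+-\rho_-)^2}{1-\theta}.
\end{equation}
For the last bound, note that $\bm'$ has mean $\rho_+-\rho_-$ and that its mean zero part is that of $b\ba K\bm'$. Hence $\|\bm'\|^2\le2(\rho_+-\rho_-)^2+\theta^2\|\bm'\|^2$.

\subsection{Entropy production}
Let $s(m)=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m)$. Its derivatives are $s_1(m)=\operatorname{artanh}m$, $s_2(m)=1/(1-m^2)$ and $s_3(m)=2m/(1-m^2)^2$. Given a stationary profile $\bm$, put $v=m-\bm$ and
\[
\mc E(m)=\int_\Lambda\big\{s(m)-s(\bm)-s_1(\bm)v\big\}.
\]
The integrand is the relative entropy of two Bernoulli laws, so
\begin{equation}\label{pinsker}
\tfrac12\|v\|^2\le\mc E(m)\le\int_\Lambda v^2/\ba .
\end{equation}

\begin{lemma}\label{ent}
Along any solution, $\mc E$ is locally absolutely continuous on $(0,\infty)$ and
\begin{equation}\label{entid}
\frac d{dt}\mc E=-\int_\Lambda\frac{z^2}a+b\<z,Kv'\>-\int_\Lambda\frac{c\,\bm'v^2}{\ba^2},\qquad z=v'+\frac{(m+\bm)\bm'v}{\ba}.
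\end{equation}
If $\bm$ is constant, then
\begin{equation}\label{enteq}
\frac d{dt}\mc E\le-\frac1{16}\|v\|^4-Q_b(v),\qquad\text{where } Q_b(f)=\|f'\|^2-b\<f',Kf'\>.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=s_1(m)-s_1(\bm)\in H^1_0$. By Lemma \ref{reg} the chain rule applies and gives $\frac d{dt}\mc E=-\<\psi',W\>$. We have $a\psi'=m'-a\bm'/\ba=z$, and by \eqref{stat}, $W=a(\psi'-bKv'+c/\ba)$. Therefore
\[
\frac d{dt}\mc E=-\int z^2/a+b\<z,Kv'\>-c\int z/\ba .
\]
Since $m+\bm=2\bm+v$, we have $z/\ba=(v/\ba)'+\bm'v^2/\ba^2$. This proves \eqref{entid}.

If $\bm$ is constant, then $z=v'=m'$. As $1/a\ge1+m^2$, we get $\frac d{dt}\mc E\le-\int(mm')^2-Q_b(v)$. The function $f=m|m|-\bm|\bm|\in H^1_0$ satisfies $|f'|=2|mm'|$ and $|f|\ge v^2/2$. By \eqref{poin}, $\int(mm')^2\ge\frac12\|f\|^2\ge\frac18\int v^4\ge\frac1{16}\|v\|^4$.
\end{proof}

\subsection{An exponential estimate}

\begin{lemma}\label{ld}
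Let $\mc C\subset\mc M$ be closed and $\mc O\subset\mc M$ open, with $S_T\mc C\subset\mc O$. There is $\kappa>0$ such that $\Pb_\eta[\pi^N_T\notin\mc O]\le e^{-\kappa N}$ for all large $N$ and all $\eta$ with $\pi^N(\eta)\in\mc C$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $\eta^N$ with $\pi^N(\eta^N)\to\gamma\in\mc C$ and $N^{-1}\log\Pb_{\eta^N}[\pi^N_T\notin\mc O]\to0$. The set of paths with $\rho_T\notin\mc O$ is closed and does not contain the solution starting at $\gamma$. By (B), the infimum of $I_T(\cdot|\gamma)$ on this set is positive. This contradicts the large deviation upper bound.
\end{proof}

\section{Stationary profiles}

In this section $J$ is monotone, so $K$ preserves positivity.

\subsection{Proof of Theorem \ref{uniq}(a)}
The case $b=0$ is trivial, so let $0<b\le1$. By \eqref{slope}, every stationary profile has $\bm'=cP$ with $P\ge1$. If $m_-=m_+$, this forces $c=0$ and $\bm\equiv m_-$. Assume $m_-<m_+$. Then $c>0$ and $\bm'\ge c$.

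Let $m_0,m_1$ be stationary profiles with constants $0<c_-\le c_+$, respectively. Put $v=m_1-m_0$ and $m_\zeta=m_0+\zeta v$ for $\zeta\in[0,1]$. Then $m_\zeta'\ge c_-$. Define
\[
q=\int_0^1s_2(m_\zeta)d\zeta,\qquad r=\int_0^1s_3(m_\zeta)d\zeta=\frac{m_0+m_1}{(1-m_0^2)(1-m_1^2)} .
\]
After division by $\ba$, equation \eqref{stat} reads $(s_1(\bm)-b\mc J\bm)'=c\,s_2(\bm)$. Subtracting the two equations,
\begin{equation}\label{diff}
(qv-b\mc Jv)'=c_-rv+(c_+-c_-)s_2(m_1).
\end{equation}

\emph{Step 1: the killing rate.}
Since $m_0+m_1$ is increasing, there is $u_0\in[-1,1]$ such that $r\le0$ on $[-1,u_0)$ and $r\ge0$ on $(u_0,1]$. Let $R(u)=c_-\int_{u_0}^ur$, so that $R\ge0$. We claim that
\begin{equation}\label{key}
R\le q-1 .
\end{equation}
Write $m_\zeta^+=\max(m_\zeta,0)$. The function $s_3$ is odd and positive on $(0,1)$, so
\[
c_-s_3(m_\zeta)\le s_3(m_\zeta^+)\,m_\zeta'=\big(s_2(m_\zeta^+)\big)'.
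\]
For $u\ge u_0$ this gives $c_-\int_{u_0}^us_3(m_\zeta)\le s_2(m_\zeta(u))-1$. For $u\le u_0$ the same bound follows by using $\min(m_\zeta,0)$. Integration in $\zeta$ proves \eqref{key}. Consequently
\[
p:=q-b-R\ge1-b\ge0 .
\]

\emph{Step 2: removal of the source.}
For $f\in H^1(\Lambda)$ let
\[
\mc Af(u)=b\,[f(u)-\mc Jf(u)]+c_-\int_{u_0}^ur(w)\,[f(u)-f(w)]\,dw .
\]
By the choice of $u_0$, the last term is the integral of $f(u)-f(\cdot)$ against a nonnegative measure, on both sides of $u_0$. Thus $-\mc A$ is a Markov generator. By \eqref{kprop}, $(\mc Af)'=(b+R-bK)f'$. Since $pv+\mc Av=qv-b\mc Jv-c_-\int_{u_0}^urv$, equation \eqref{diff} becomes
\[
(pv+\mc Av)'=(c_+-c_-)s_2(m_1).
\]
Choose $F\in H^1(\Lambda)$ with
\[
F'=\sum_{n\ge0}\Big(\frac b{b+R}K\Big)^n\,\frac{(c_+-c_-)s_2(m_1)}{b+R}.
\]
The series converges in $L^2$ because $\lambda<1$, and its terms are nonnegative. So $F$ is nondecreasing and $(\mc AF)'=(c_+-c_-)s_2(m_1)$. With $U=v-F$ we obtain a constant $h$ such that
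\begin{equation}\label{maxp}
pv+\mc AU\equiv h\quad\text{on }\bar\Lambda .
\end{equation}

\emph{Step 3: the maximum principle.}
Let $u^*$ be any maximum point of $U$. Then $\mc AU(u^*)\ge b(U-\mc JU)(u^*)\ge0$, and
\[
v(u^*)=U(u^*)+F(u^*)\ge U(-1)+F(-1)=v(-1)=0 .
\]
Hence $h\ge0$. At a minimum point $u_*$ we have $\mc AU(u_*)\le0$ and $v(u_*)\le U(1)+F(1)=0$, so $h\le0$. Therefore $h=0$, and \eqref{maxp} gives $U(u^*)=\mc JU(u^*)$.

Since $J>0$ near the origin, $U$ equals its maximum near $u^*$. The set of maximum points is thus open and closed in $\bar\Lambda$, and $U$ is constant. Then $v'=F'\ge0$, and $v(\pm1)=0$ yields $v=0$. Existence is part of Lemma \ref{reg}.\qed

\subsection{Proof of Theorem \ref{uniq}(b)}
Here $m_\pm=0$. It suffices to find one stationary profile $m\ne0$, since $0$ and $-m$ are then stationary too. We look for an even one.

Let $\Lambda_0=(-1,0)$ and $\tilde J(z)=J(\operatorname{dist}(z,2\Z))$. On odd functions, identified with their restrictions to $\Lambda_0$, the operator $K$ has the kernel
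\[
K_0(u,w)=\tilde J(u-w)-\tilde J(u+w),\qquad u,w\in\Lambda_0 .
\]
This kernel is symmetric and smooth. It is nonnegative because $|u-w|\le\operatorname{dist}(u+w,2\Z)$, and it vanishes at $w=-1$ and $w=0$. Hence $K_0(u,w)\le Ce(w)$, where $e(w)=|\sin\pi w|$. Also $K_0e=\hat J(\pi)e$.

For $0\le f\in L^1(\Lambda_0)$ set $y(f)=\int_{\Lambda_0}fe$ and
\[
\mc Tf(u)=\frac d{du}\tanh\Big(b\int_{-1}^uK_0f\Big).
\]
Then $\mc Tf\ge0$, $\int\mc Tf\le1$, and
\[
y(\mc Tf)\ge\phi(y(f)),\qquad \phi(y)=\frac{b\hat J(\pi)\,y}{\cosh^2(Cby)} .
\]
The continuous function $\phi$ is positive on $(0,1]$, and $\phi(y)\ge y$ near $0$ because $b\hat J(\pi)>1$. So $\phi\ge\alpha$ on $[\alpha,1]$ for small $\alpha>0$. It follows that $\mc T$ maps the nonempty closed convex set $\{f\ge0,\ \int f\le1,\ y(f)\ge\alpha\}\subset L^1(\Lambda_0)$ into itself. The map is continuous and its image is bounded in $C^1$.

By Schauder's theorem there is a fixed point $f\neq0$. The function $m(u)=\int_{-1}^uf=\tanh(b\int_{-1}^uK_0f)$ satisfies $m'=b(1-m^2)K_0m'$. Its even extension solves \eqref{stat} with $c=0$.\qed

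\section{Hydrostatic limit}

We prove Theorem \ref{hydro}. Fix a stationary profile $\bm$, let $m$ be any solution, and put $v=m-\bm$. It is enough to prove \eqref{attr}. Indeed, \eqref{attr} implies uniqueness. It also shows that for every open $\mc O\ni\bar\rho$ there is $T$ with $S_T\mc M\subset\mc O$. By Lemma \ref{ld} and the invariance of $\mu_N$ we then have $\mc P_N(\mc O^c)\le e^{-\kappa N}$ for large $N$, which gives \eqref{conc}.

\subsection{Long intervals and nearby reservoirs}
Let $\theta=b\lambda<1$. By \eqref{meq} and \eqref{stat},
\[
W-c=v'-baKv'+b(m+\bm)v\,K\bm'.
\]
Taking the scalar product with $v'$, we get
\begin{equation}\label{l2}
\frac12\frac d{dt}\|v\|^2\le-(1-\theta)\|v'\|^2+2\theta\|\bm'\|\,\|v\|_\infty\|v'\|.
\end{equation}

\emph{Case} (iii). By \eqref{poin} and \eqref{slope}, the last term is at most
\[
2\theta(\rho_+-\rho_-)(1-\theta)^{-1/2}\|v'\|^2\le\theta(1-\theta)\|v'\|^2 .
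\]
Thus $\frac12\frac d{dt}\|v\|^2\le-2(1-\theta)^2\|v\|^2$.

\emph{Case} (i). Let $\tau=1-b>0$. The constants $C,C_1,C_2$ below are universal. By \eqref{slope}, $\|\bm'\|^2\le2/\tau$. The last inequality in \eqref{poin} bounds the last term of \eqref{l2} by $C\tau^{-1/2}\|v\|^{1/2}\|v'\|^{3/2}$. By Young's inequality,
\begin{equation}\label{l2b}
\frac12\frac d{dt}\|v\|^2\le-\frac\tau2\|v'\|^2+C_1\tau^{-5}\|v\|^2 .
\end{equation}

We compensate the last term with the $H^{-1}$ norm. Let $G\in H^2\cap H^1_0$ solve $-G''=v$, so that $\frac12\frac d{dt}\|G'\|^2=-\<G',W-c\>$. With $\Phi(m)=\tau m+bm^3/3$,
\[
W-c=\big(\Phi(m)-\Phi(\bm)\big)'+ba(1-K)v'+b(a-\ba)(1-K)\bm'.
\]
The function $\Phi(m)-\Phi(\bm)$ vanishes at $\pm1$, so the first term contributes $-\<v,\Phi(m)-\Phi(\bm)\>\le-\tau\|v\|^2$. By the symmetry of $K$ and \eqref{kprop}, the other two contribute at most
\begin{equation}\label{err}
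\sqrt{8d_J}\,\Big\{\|aG'\|_{1,1}\|v'\|+\|(a-\ba)G'\|_{1,1}\|\bm'\|\Big\}.
\end{equation}
Since $G'$ has a zero, $\|G'\|_{1,1}\le2\|v\|_1\le C\min(1,\|v'\|)$. Since $(a-\ba)'=-2mv'-2v\bm'$,
\[
\|a-\ba\|_{1,1}\le C\tau^{-1/2}\|v'\|,\qquad \|\ba\|_{1,1}\le C\tau^{-1/2}.
\]
Writing $aG'=\ba G'+(a-\ba)G'$, we obtain $\|aG'\|_{1,1}\le C\tau^{-1/2}\|v'\|$. Likewise $\|(a-\ba)G'\|_{1,1}\le C\tau^{-1/2}\|v'\|^2$. Inserting these bounds in \eqref{err},
\begin{equation}\label{hm1}
\frac12\frac d{dt}\|G'\|^2\le-\tau\|v\|^2+C_2\sqrt{d_J}\,\tau^{-1}\|v'\|^2 .
\end{equation}
Let $\omega=\tau^6/C_1$. If $\sqrt{d_J}\le\tau^8/(4C_1C_2)$, then \eqref{l2b} and \eqref{hm1} give
\[
\frac12\frac d{dt}\big(\|G'\|^2+\omega\|v\|^2\big)\le-\frac{\omega\tau}4\|v'\|^2 .
\]
The condition on $d_J$ is (i), for a suitable $c_0$. Since $\|G'\|\le\|v\|\le\|v'\|$, the decay is exponential.

\subsection{Arbitrary intervals and reservoirs}
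\emph{Case} (ii). By \eqref{slope}, $\|P\|_\infty\le1/(1-b)$ and $P=1+b\ba KP$. Thus $|P-1|\le\ba\,b/(1-b)$. If $b\le1/2$, this gives $0\le P\le1+\ba$. If $J$ is monotone and $b\le2/3$, then $1\le P\le1+2\ba$. In both cases
\begin{equation}\label{Pb}
0\le P\le3-2\bm^2,\qquad b\le2/3 .
\end{equation}
Let $V=cv/\ba$. In \eqref{entid} the last integrand equals $PV^2$, and $v'=z-(m+\bm)PV$. Also
\[
b\<z,Kv'\>\le\tfrac23\|z\|\,\|v'\|\le\tfrac34\|z\|^2+\tfrac4{27}\|v'\|^2 .
\]
Since $\frac1a-\frac34=\frac{1+3m^2}{4(1-m^2)}$, it follows that
\[
\frac d{dt}\mc E\le-\int_\Lambda D+\frac4{27}\|v'\|^2,\qquad D=\frac{1+3m^2}{4(1-m^2)}\,z^2+PV^2 .
\]
By the Cauchy--Schwarz inequality, at each point,
\[
(v')^2\le\Gamma D,\qquad \Gamma=\frac{4(1-m^2)}{1+3m^2}+(m+\bm)^2P .
\]
By \eqref{Pb}, $(m+\bm)^2P\le(2m^2+2\bm^2)(3-2\bm^2)\le(m^2+\frac32)^2$. The function
\[
x\mapsto\frac{4(1-x)}{1+3x}+\Big(x+\frac32\Big)^2
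\]
is convex on $[0,1]$ and equals $25/4$ at both endpoints. Hence $\Gamma\le25/4$, and
\[
\frac d{dt}\mc E\le-\Big(\frac4{25}-\frac4{27}\Big)\|v'\|^2 .
\]
By \eqref{poin} and \eqref{pinsker}, $\mc E$ decays exponentially, uniformly in the initial datum.

\subsection{Equal reservoirs}
\emph{Case} (iv). Take $\bm\equiv m_-$. Since $b\lambda_*\le1$, we have $Q_b\ge0$ on $H^1_0$. Then \eqref{enteq} and \eqref{pinsker} give $\frac d{dt}\mc E\le-\ba^2\mc E^2/16$. Therefore $\mc E(m_t)\le16/(\ba^2t)$ for every initial datum. This completes the proof of Theorem \ref{hydro}.\qed

\section{Failure of the hydrostatic limit}

We prove Theorem \ref{fail}. Here $m_\pm=0$ and $\mc E$ is the entropy relative to $\bm=0$, so that $\frac12\|m\|^2\le\mc E(m)\le\|m\|^2$. The constants $C$ depend only on $J$.

\subsection{A trapping region}
Let $b_*=1/\lambda_*$ and $Q=Q_{b_*}$, a nonnegative form on $H^1_0$. Since $K$ is compact and $\lambda_*>0$, the null space $\mc N$ of $Q$ is nontrivial and finite dimensional. Its elements are smooth, because $f'-b_*Kf'$ is constant for $f\in\mc N$. Fix $A\ge1$ with $\|f''\|\le A\|f\|$ on $\mc N$.

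There is $g>0$ such that $Q(r)\ge g\|r'\|^2$ for all $r\in H^1_0$ orthogonal to $\mc N$ in $L^2$. Otherwise there would be such $r_n$ with $\|r_n'\|=1$ and $Q(r_n)\to0$. By compactness of $K$, a weak limit point of $(r_n)$ would be a nonzero element of $\mc N$ orthogonal to $\mc N$.

Let $b=(1+\ve)b_*$ with $0<\ve\le\min(1,g/4)$. Then $Q_b(f)=(1+\ve)Q(f)-\ve\|f'\|^2$. For $f\in H^1_0$, equation \eqref{meq} gives
\[
\<\partial_tm,f\>=-(1+\ve)Q(m,f)+\ve\<m',f'\>-b\<m^2Km',f'\>,
\]
and $\|m^2Km'\|\le C\|m\|^2$ by \eqref{kprop}. Write $m=y+r$, where $y$ is the $L^2$ projection of $m$ on $\mc N$. We take $f=y$ and use $|\<r',y'\>|=|\<r,y''\>|\le A\|r\|\|y\|$. We then take $f=r$ and use Young's inequality. With \eqref{poin}, the results are
\begin{align}
\tfrac12\tfrac d{dt}\|y\|^2&\ge\ve\|y\|\big(2\|y\|-A\|r\|\big)-C\|m\|^2\|y\|,\label{dy}\\
\tfrac12\tfrac d{dt}\|r\|^2&\le-g\|r\|^2+C\ve^2\|y\|^2+C\|m\|^4 .\label{dr}
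\end{align}
Moreover $-Q_b(m)\le-g\|r'\|^2+2\ve\|r'\|^2+2\ve\|y'\|^2\le C\ve\|m\|^2$. So \eqref{enteq} yields
\begin{equation}\label{dE}
\tfrac d{dt}\mc E\le C\ve\|m\|^2-\tfrac1{16}\|m\|^4 .
\end{equation}

For $R\in(0,1)$ and $\delta>0$ let
\[
\mc K_\delta=\big\{m\in\mc M:\ \mc E(m)\le R^2,\ \ A\|r\|\le\|y\|,\ \ \|y\|\ge\delta\big\},
\]
and let $\mc U_\delta$ be defined by the corresponding strict inequalities. In the $L^2$ topology of $\mc M$, the first set is closed and the second is open. On $\mc K_\delta$ we have $\|m\|^2\le2\|y\|^2$ and $\|m\|^2\le2R^2$. There the bounds \eqref{dy}--\eqref{dE} imply
\begin{align*}
\tfrac12\tfrac d{dt}\|y\|^2&\ge(\ve-C_3\|y\|)\|y\|^2,\\
\tfrac12\tfrac d{dt}\big(\|y\|^2-A^2\|r\|^2\big)&\ge(g-C_3R-C_3\ve^2)\|y\|^2&&\text{if }A\|r\|=\|y\|,\\
\tfrac d{dt}\mc E&\le(C_3\ve-R^2/16)\|m\|^2&&\text{if }\mc E=R^2,
\end{align*}
where $C_3$ depends only on $J$. Fix $R$ with $C_3R<g/2$. Then fix $\ve_0\le\min(1,g/4)$ with $C_3\ve_0^2<g/2$ and $C_3\ve_0<R^2/16$. Set $\beta^*=(1+\ve_0)\beta_*$. Let $\ve<\ve_0$ and $\alpha=\ve/(2C_3)$.

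For $\delta\le\alpha$, whenever one of the three constraints defining $\mc K_\delta$ is saturated, the corresponding bound points strictly inward. The right-hand sides of \eqref{dy}--\eqref{dE} are continuous in time, so these signs persist on a time neighborhood. Hence
\begin{equation}\label{trap}
S_t\mc K_\delta\subset\mc U_\delta\qquad\text{for all }t>0,\ 0<\delta\le\alpha .
\end{equation}
Furthermore $\|y\|$ grows exponentially as long as $\|y\|\le\alpha$. So every trajectory starting in $\mc K_\delta$ enters $\mc K_\alpha$ in finite time.

Let $\mc O=S_1^{-1}(\mc U_\alpha)$ and $\mc C=S_1^{-1}(\mc K_\alpha)$. By Lemma \ref{reg}, $\mc O$ is open and $\mc C$ is closed in the weak topology. Clearly $\mc O\subset\mc C$ and $0\notin\mc C$, and by \eqref{trap}, $S_1\mc C\subset\mc K_\alpha\subset\mc O$. Lemma \ref{ld} and the Markov property provide $\kappa>0$ such that, for large $N$ and all integers $n\ge1$,
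\begin{equation}\label{stay}
\Pb_\eta[\pi^N_n\notin\mc O]\le ne^{-\kappa N}\qquad\text{whenever }\pi^N(\eta)\in\mc O .
\end{equation}

\subsection{Proof of Theorem \ref{fail}(a)}
We first show that $\mc O$ can be reached from $0$ at small cost. Fix $f\in\mc N$ with $\|f\|=1$, and $\delta>0$ so small that $|\delta f|\le1/2$ and $\delta\le\min(\alpha,R)$. Then $\delta f\in\mc K_\delta$. Consider the path
\[
m_t=t\delta f\quad(0\le t\le1),\qquad m_t=S_{t-1}(\delta f)\quad(t\ge1).
\]
It lies in $\mc K_\alpha\subset\mc O$ at some integer time $n$, and it has finite energy. It solves the equation on $[1,n]$, so for the corresponding density $\rho$,
\[
|\ell_G(\rho|\tfrac12)|=\frac12\Big|\int_0^1\big\{\<\partial_tm,G_t\>+\<W,G_t'\>\big\}dt\Big|\le C\delta\int_0^1\|G_t'\|dt .
\]
As $\chi(\rho_t)\ge3/16$ for $t\le1$, we get $I_n(\rho|\frac12)\le C\delta^2$. Choose $\delta$ so that $C\delta^2<\kappa/2$. This fixes $n$.

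Suppose that, along a subsequence, $\mc P_N$ converges to a measure giving mass $2p>0$ to the profile $m=0$. Then there are balls $\mc B_N\subset\mc M$ centered at this profile, with radii tending to zero, such that $\mc P_N(\mc B_N)\ge p$ for large $N$. For large $N$ they are disjoint from $\mc O$. We apply the lower bound in (B) to the configurations that minimize $\Pb_\eta[\pi^N_n\in\mc O]$ subject to $\pi^N(\eta)\in\mc B_N$. This shows that, for large $N$,
\[
\Pb_{\mu_N}[\pi^N_0\notin\mc O,\ \pi^N_n\in\mc O]\ge p\,e^{-\kappa N/2}.
\]
By stationarity the left-hand side equals $\Pb_{\mu_N}[\pi^N_0\in\mc O,\ \pi^N_n\notin\mc O]$. By \eqref{stay} this is at most $ne^{-\kappa N}$, a contradiction.\qed

\subsection{Proof of Theorem \ref{fail}(b)}
Assume $\lambda_e<\lambda_*$, and decrease $\beta^*$ so that $\beta^*\lambda_e\le4$. Suppose that a subsequence of $(\mc P_N)$ converges to the Dirac mass at $\bm$.

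The profile $\bm$ is stationary. Indeed, if $S_t\bm\ne\bm$, there are a closed neighborhood $\mc C'$ of $\bm$ and an open set $\mc O'$, disjoint from $\mc C'$, with $S_t\mc C'\subset\mc O'$. Lemma \ref{ld} then gives $\mc P_N(\mc O')\ge\mc P_N(\mc C')-o(1)$, which is impossible because $\mc P_N(\mc C')\to1$.

The generator is invariant under $x\mapsto-x$, hence so is $\mu_N$, and $\bm$ is even. The left-hand side of \eqref{stat} is therefore odd, so $c=0$. Since $\bm'$ is odd,
\[
\|\bm'\|^2\le\int(\bm')^2/\ba=b\<\bm',K\bm'\>\le b\lambda_e\|\bm'\|^2 .
\]
As $b\lambda_e<1$, we get $\bm=0$. This contradicts part (a).

It remains to construct the kernels. The Fourier transform of the uniform density on $[-1,1]$ is $\sin\xi/\xi$. It vanishes at every $j\pi$, $j\geq1$, and exceeds $1/8$ at $\pi/2$ and $5\pi/2$. Let $U$ be a monotone kernel within $1/50$ of this density in $L^1$. For $t\in(0,1)$ and $L\ge1$ consider the monotone kernel
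\[
J=(1-t)U_L+tU .
\]
Then $\lambda_e\le1-t+t/50$. The span of $e_1$ and $e_5$ contains a nonzero function of mean zero, which is the derivative of an element of $H^1_0$. Hence $\lambda_*\ge\min\{\hat J(\pi/2),\hat J(5\pi/2)\}$, and this is at least $1-t+t/10$ for large $L$. Thus $\lambda_e<\lambda_*$ and $\beta_*\le4/(1-t)$, with $t$ arbitrarily small.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{reg}]
The field $E=b(\mc Jm)'$ is bounded by a constant depending only on $b$ and $J$. So $m$ solves the heat equation $\partial_tm=m''-(aE)'$, with constant Dirichlet data and bounded $aE$. We apply the linear theory \cite[Chapter III]{LSU}. The energy estimate bounds $m$ in $L^2(0,T;H^1)$ and $\partial_tm$ in $L^2(0,T;H^{-1})$, and in particular $m\in C([0,T];L^2)$. For each $t_0>0$, $m$ is also bounded in a H\"older norm on $[t_0,T]\times\bar\Lambda$. All these bounds are uniform in the initial datum.

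The nonnegative functions $f_\pm=1\pm m$ solve $\partial_tf_\pm=(f_\pm'\mp f_\mp Ef_\pm)'$. We regard this as a linear equation for $f_\pm$ with bounded coefficients. If $f_\pm$ vanished at an interior point at a time $t>0$, Harnack's inequality \cite{AS} would make it vanish at all earlier times. This is impossible, since it is continuous and positive at the boundary. Thus $|m|<1$ for $t>0$.

Let $\gamma_n\to\gamma$ in $\mc M$. By the uniform bounds, every subsequence of the corresponding solutions has a further subsequence converging weakly in $L^2(0,T;H^1)$ and uniformly on each $[t_0,T]\times\bar\Lambda$. The limit is a weak solution with datum $\gamma$. By (A), $S_t\gamma_n\to S_t\gamma$ in $L^2$ for $t>0$.

Finally, by the Schauder--Tychonoff theorem, the set of fixed points of $S_{2^{-n}}$ in $\mc M$ is nonempty. These sets are compact and decrease with $n$, so they have a common point. This point is fixed by $S_t$ for all dyadic $t$, and then for all $t$ by continuity.
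\end{proof}

\end{document}
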